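\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\blt}{\mathrm{blt}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}


\begin{document}
\title{Fast Initial Conditions via Non-Colliding Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
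Lubetzky and Sly located, to within $O(\log\log n)$, the mixing time of Glauber dynamics for the Ising model on the $n$-cycle started from the alternating and bi-alternating states. We give a short and elementary proof of their theorem. After a change of variables, the $L^2$ distance from equilibrium is controlled by a sum over non-colliding random walks, which we estimate by a single application of inclusion--exclusion. The same walks yield the lower bound. The argument makes no use of periodicity, and it gives the mixing time from every deterministic initial condition to the same precision.
\end{abstract}
\maketitle

\section{Introduction}

A Markov chain may approach equilibrium much sooner from a well-chosen starting state than from the worst one. Quantifying the gain is delicate, since the usual tools for upper bounds retain little information about where the chain started. For Glauber dynamics for the Ising model on the cycle, Lubetzky and Sly~\cite{LS21} computed this gain for two periodic states. The purpose of this note is to give a short proof of their result.

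Label the sites of $\Z/n\Z$ by $0,\ldots,n-1$. The two states are the alternating and the bi-alternating sequences, of periods $2$ and $4$:
\[
x^{\alt}=(1,-1,\;1,-1,\;\ldots)\,,\qquad x^{\blt}=(1,-1,-1,1,\;1,-1,-1,1,\;\ldots)\,.
\]
We do not require the period to divide $n$. Write $\theta=1-\tanh(2\beta)$, and let $\tmix^x(\epsilon)$ be the first time at which the continuous-time heat-bath dynamics $(X_t)$, started at $x$, is within $\epsilon$ of equilibrium in total variation.

\begin{maintheorem}[\cite{LS21}]\label{thm:main}
Fix $\beta>0$ and $0<\epsilon<1$. There are $C(\beta)$ and $N(\beta,\epsilon)$ such that, when $n>N$, Glauber dynamics for the Ising model on $\Z/n\Z$ at inverse-temperature $\beta$ satisfies
\begin{enumerate}[(i)]
\item from the alternating state,
\[
\left|\tmix^{x^{\alt}}(\epsilon)-\max\big\{\tfrac1{4-2\theta},\tfrac1{4\theta}\big\}\log n\right|\leq C\log\log n\,;
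\]
\item from the bi-alternating state,
\[
\left|\tmix^{x^{\blt}}(\epsilon)-\max\big\{\tfrac12,\tfrac1{4\theta}\big\}\log n\right|\leq C\log\log n\,.
\]
\end{enumerate}
\end{maintheorem}

The starting state enters our proof only through the time
\[
T_x=\inf\Big\{t\geq0\,:\ \sum_i\big(\E_x X_t(i)\big)^2\leq1\Big\}\,,
\]
so it costs nothing to treat all starting states at once.

\begin{maintheorem}\label{thm:all}
In the same setting, there is $N(\beta,\epsilon)$ such that for all $n>N$ and all $x\in\{\pm1\}^{\Z/n\Z}$,
\[
\left|\tmix^x(\epsilon)-\max\big\{T_x,\tfrac1{4\theta}\log n\big\}\right|\leq\tfrac1\theta\log\log n\,.
\]
\end{maintheorem}

Theorem~\ref{thm:main} follows, with $C=2/\theta$, by evaluating $T_x$ at the two states (Lemma~\ref{l:Tx}).

The proof replaces the spins $\sigma_i$ by the variables $\xi_i=\sigma_ie^{-\beta\sigma_{i-1}\sigma_i}$. Their products have two properties, each of which takes a few lines to check. They evolve as random walks that are killed upon meeting (Lemma~\ref{l:dual}), and they obey a Parseval-type inequality for the Ising measure (Lemma~\ref{l:parseval}). Expanding the constraint that the walks do not meet then bounds the $L^2$ distance on the whole cycle in one step. Isolated walks account for $T_x$, and groups of two or more account for $\frac1{4\theta}\log n$. The lower bound uses one test function of degree one and one of degree two. The only facts we quote are classical: the partition function of the cycle, the monotone coupling of the dynamics, and hitting estimates for simple random walk on $\Z$.

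Both theorems establish \emph{cutoff}, meaning that the leading order of the mixing time does not depend on $\epsilon$. From a worst-case start, cutoff on the cycle at $\frac1{2\theta}\log n$ was proved in~\cite{LS13}, and again by different methods in~\cite{LS16} and~\cite{CPS}. The upper bound in~\cite{LS21} uses information percolation. It shows that the update support breaks into small distant pieces, couples the dynamics and the Ising measure on these pieces to product measures, prunes each piece to bounded size, and ends with an $L^1$-to-$L^2$ reduction. None of these steps is needed here.

Caddeo and Lubetzky~\cite{CL} extended that strategy to the noisy voter model on graphs of subexponential growth, from any initial condition. The formula $\max\{T_x,\frac1{4\theta}\log n\}$ is theirs (up to an $O(1)$ change in $T_x$), as is its consequence, conjectured in~\cite{LS21}, that $x^\alt$ is asymptotically the fastest state at all temperatures. On the cycle their main theorem has an error of $O(\log^{1/2+\delta}n)$ for any $\delta>0$, which Theorem~\ref{thm:all} reduces to $O(\log\log n)$. Our argument relies on the exact solvability of the cycle and does not recover their results on other graphs.

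That solvability is classical, and no novelty is claimed for the $\xi_i$ or for Lemma~\ref{l:dual}. The lemma is a form of the free-fermion structure of Glauber's model~\cite{Glauber} found by Felderhof~\cite{Felderhof}; to the best of our knowledge, the use of products of the $\xi_i$ to decompose the generator on $\Z$ goes back to Minlos and Trishch~\cite{MT}. The inclusion--exclusion in Section~\ref{sec:upper} is the first step of the usual Mayer expansion. For the lower bound we keep the plan of~\cite{LS21}: our first test function is theirs, and our second is a variant of their Hamiltonian test function and of the covariance statistic of~\cite{CL}.

\section{Change of variables and non-colliding walks}

In this section we fix notation, compute $T_x$ for the two periodic states, and derive the random walk representation on which both bounds rest.

\subsection{Basic notation}
Throughout, $n\geq3$, sites are read modulo $n$, and $\|\cdot\|$ is the Euclidean norm on $\R^{\Z/n\Z}$. The Ising measure on $\Omega=\{\pm1\}^{\Z/n\Z}$ is
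\[
\pi(\sigma)=\cZ^{-1}e^{\beta\sum_i\sigma_{i-1}\sigma_i}\,,\qquad\cZ=(2\cosh\beta)^n\,(1+\tanh^n\beta)\,.
\]
The dynamics has generator $\cL=\sum_i(E_i-I)$, where $E_i$ is conditional expectation under $\pi$ given all spins other than $\sigma_i$. We write $d_x(t)=\|\P_x(X_t\in\cdot)-\pi\|_\tv$. This function is continuous and non-increasing, and $\tmix^x(\epsilon)=\inf\{t:d_x(t)\leq\epsilon\}$.

With $\gamma=\tanh(2\beta)=1-\theta$ we have
\begin{equation}\label{eq:heatbath}
E_i\sigma_i=\tanh\big(\beta(\sigma_{i-1}+\sigma_{i+1})\big)=\tfrac\gamma2(\sigma_{i-1}+\sigma_{i+1})\,.
\end{equation}
Hence the vector $m_t=\E_xX_t$ is given by
\[
m_t=K_tx\,,\qquad\text{where}\quad K_t=e^{tG}\,,\quad (Gf)(i)=\tfrac\gamma2\big(f(i-1)+f(i+1)\big)-f(i)\,.
\]
Let $Z_i$, for $i\in\Z/n\Z$, be independent simple random walks on the cycle with total jump rate $\gamma$ and $Z_i(0)=i$, so that $(K_tf)(i)=e^{-\theta t}\,\E f(Z_i(t))$. The matrix $-G$ is symmetric with spectrum in $[\theta,2-\theta]$, whence
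\begin{equation}\label{eq:K}
e^{-(2-\theta)t}\|f\|\leq\|K_tf\|\leq e^{-\theta t}\|f\|\,.
\end{equation}
In particular, $\|m_t\|$ is decreasing and $T_x\leq\frac1{2\theta}\log n$.

\begin{lemma}\label{l:Tx}
For all large $n$ we have $|T_{x^\alt}-\frac1{4-2\theta}\log n|\leq1$ and $|T_{x^\blt}-\frac12\log n|\leq1$.
\end{lemma}
\begin{proof}
Let $\lambda=2-\theta$ if $x=x^\alt$, and $\lambda=1$ if $x=x^\blt$. When $4$ divides $n$ we have $Gx=-\lambda x$, so $\|m_t\|=e^{-\lambda t}\sqrt n$ and $T_x=\frac1{2\lambda}\log n$. For general $n$ we have $Gx=-\lambda x+r$, where $r$ is supported on $\{0,n-1\}$ and $\|r\|\leq2$. Then, by~\eqref{eq:K},
\[
\|m_t-e^{-\lambda t}x\|=\Big\|\int_0^te^{-\lambda(t-s)}K_sr\,ds\Big\|\leq2te^{-\theta t}\,,
\]
so $\|m_t\|=e^{\mp\lambda}+o(1)$ at $t=\frac1{2\lambda}\log n\pm1$.
\end{proof}

\subsection{Non-colliding walks}
For a site $i$ and a set of sites $A$, define
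\begin{equation}\label{eq:xi}
\xi_i(\sigma)=\sigma_i\,e^{-\beta\sigma_{i-1}\sigma_i}=\sigma_i\cosh\beta-\sigma_{i-1}\sinh\beta\,,\qquad\xi_A=\prod_{i\in A}\xi_i\,,
\end{equation}
with $\xi_\emptyset=1$. Let $v_t(i)=\E_x\,\xi_i(X_t)$. The two expressions for $\xi_i$ give, respectively,
\begin{equation}\label{eq:v}
e^{-\beta}\leq|v_0(i)|\leq e^\beta\qquad\text{and}\qquad\|v_t\|\leq e^\beta\|m_t\|\,.
\end{equation}
We say that two walks \emph{meet} when they occupy the same site at the same time.

\begin{lemma}\label{l:dual}
For every $x\in\Omega$, $A\subset\Z/n\Z$ and $t\geq0$,
\[
\E_x\,\xi_A(X_t)=e^{-\theta|A|t}\;\E\Big[\prod_{i\in A}v_0(Z_i(t))\;;\ \text{no two of the walks $(Z_i)_{i\in A}$ meet by time $t$}\Big]\,.
\]
In particular, $v_t=K_tv_0$.
\end{lemma}
\begin{proof}
The spin $\sigma_i$ appears only in $\xi_i$ and $\xi_{i+1}$. In the product $\xi_i\xi_{i+1}=\sigma_i\sigma_{i+1}e^{-\beta\sigma_i(\sigma_{i-1}+\sigma_{i+1})}$, the exponential cancels the conditional Gibbs weight of $\sigma_i$, so
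\begin{equation}\label{eq:pair}
E_i[\xi_i\xi_{i+1}]=0\,.
\end{equation}
Next put $a=\cosh\beta$, $b=\sinh\beta$ and $p=b^2/(a^2+b^2)$, and note that $\frac\gamma2=ab/(a^2+b^2)$. The operator $E_i$ fixes $b\xi_i+a\xi_{i+1}=a^2\sigma_{i+1}-b^2\sigma_{i-1}$, and by~\eqref{eq:heatbath} it annihilates $a\xi_i-b\xi_{i+1}=(a^2+b^2)\sigma_i-ab(\sigma_{i-1}+\sigma_{i+1})$. Solving these two equations,
\[
E_i\xi_i=p\,\xi_i+\tfrac\gamma2\,\xi_{i+1}\,,\qquad E_i\xi_{i+1}=\tfrac\gamma2\,\xi_i+(1-p)\,\xi_{i+1}\,.
\]
Together with~\eqref{eq:pair}, this shows that for every $A$,
\[
(E_i-I)\xi_A=-\big((1-p)\one_{\{i\in A\}}+p\one_{\{i+1\in A\}}\big)\xi_A+\tfrac\gamma2\one_{\{|A\cap\{i,i+1\}|=1\}}\,\xi_{A\triangle\{i,i+1\}}\,.
\]
Summing over $i$ gives
\[
\cL\xi_A=-|A|\,\xi_A+\tfrac\gamma2\sum_{B\sim A}\xi_B=:\sum_BQ(A,B)\,\xi_B\,,
\]
where $B\sim A$ means that $B$ arises from $A$ by moving one point to a vacant neighboring site. Therefore $\E_x\,\xi_A(X_t)=\sum_Be^{tQ}(A,B)\,\xi_B(x)$. On sets of size $k$, the matrix $Q+\theta kI$ is the generator of the set of positions of $k$ independent rate-$\gamma$ walks, killed as soon as one jumps onto another. Since $\xi_B(x)=\prod_{j\in B}v_0(j)$, the lemma follows.
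\end{proof}

\section{Upper bounds}\label{sec:upper}

We first bound the distance from equilibrium by the sum of the squared expectations of the $\xi_A$, and then estimate this sum using Lemma~\ref{l:dual}.

\subsection{Global $L^2$ distance}
The functions $\xi_A$ play the role that the Walsh basis plays at $\beta=0$.

\begin{lemma}\label{l:parseval}
Every probability measure $\mu$ on $\Omega$ satisfies
\[
1+4\|\mu-\pi\|_\tv^2\leq\sum_{y\in\Omega}\frac{\mu(y)^2}{\pi(y)}\leq(1+\tanh^n\beta)\sum_{A\subset\Z/n\Z}\mu(\xi_A)^2\,.
\]
\end{lemma}
\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, write
\[
\sum_A\mu(\xi_A)^2=\sum_{y,z\in\Omega}\mu(y)\mu(z)\,J(y,z)\,,\qquad J(y,z)=\prod_i\big(1+\xi_i(y)\xi_i(z)\big)\,.
\]
If $z\neq\pm y$, then $y_{i-1}=z_{i-1}$ and $y_i=-z_i$ for some $i$. For this $i$ we have $\xi_i(y)\xi_i(z)=-1$, so $J(y,z)=0$. Next, $J(y,-y)=\prod_i(1-e^{-2\beta y_{i-1}y_i})$ is positive, because $y$ changes sign an even number of times around the cycle. Finally,
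\[
J(y,y)=\prod_i\big(2e^{-\beta y_{i-1}y_i}\cosh\beta\big)=\frac1{(1+\tanh^n\beta)\,\pi(y)}\,.
\]
Keeping only the terms with $z=y$ proves the lemma.
\end{proof}

\subsection{Inclusion--exclusion}
The two time scales of Theorem~\ref{thm:all} appear in the next estimate.

\begin{lemma}\label{l:sum}
There are $C_0(\beta)$ and $t_0(\beta)$ such that, for all $x\in\Omega$ and $t\geq t_0$,
\[
\sum_{A\subset\Z/n\Z}\big(\E_x\,\xi_A(X_t)\big)^2\leq\exp\big(4\|v_t\|^2+C_0\,n\,t\,e^{-4\theta t}\big)\,.
\]
\end{lemma}
\begin{proof}
Fix $A$, and let $\Gamma$ be the set of unordered pairs of distinct points that are consecutive in the cyclic order of $A$, so that $|\Gamma|\leq|A|$. Let $M_{ij}$ be the event that $Z_i$ and $Z_j$ meet by time $t$. The walks keep their cyclic order until the first meeting, so the event in Lemma~\ref{l:dual} has indicator
\[
\prod_{ij\in\Gamma}(1-\one_{M_{ij}})=\sum_{F\subset\Gamma}(-1)^{|F|}\prod_{ij\in F}\one_{M_{ij}}\,.
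\]
Substitute this into Lemma~\ref{l:dual}. Since the walks are independent, the term indexed by $F$ factors over the connected components of the graph $(A,F)$.

A component $\{i\}$ contributes the factor $v_t(i)$. Consider a component $B$ of size $k\geq2$. If all of its prescribed meetings occur, then the edges crossed by its walks form a connected subgraph of the cycle that contains $B$. These walks then make at least $\ell(B)$ jumps in total, where $\ell(B)$ is the number of edges in a shortest arc containing $B$. Thus, if $N_k$ is a Poisson variable with mean $k\gamma t$, the factor of any component $B$ is bounded in absolute value by
\[
w(B)=\begin{cases}|v_t(i)|&\text{if }B=\{i\}\,,\\[2pt] e^{(\beta-\theta t)k}\;\P\big(N_k\geq\ell(B)\big)&\text{if }|B|=k\geq2\,.\end{cases}
\]

There are at most $2^{|A|}$ choices of $F$. With $\cP$ ranging over the partitions of $A$, we get
\[
\big(\E_x\,\xi_A(X_t)\big)^2\leq4^{|A|}\max_{\cP}\prod_{B\in\cP}w(B)^2\leq\sum_{\cP}\prod_{B\in\cP}4^{|B|}w(B)^2\,.
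\]
When we sum over $A$, each family of disjoint nonempty sets appears once. Dropping the requirement of disjointness,
\begin{equation}\label{eq:exp}
\sum_A\big(\E_x\,\xi_A(X_t)\big)^2\leq\prod_{B\neq\emptyset}\big(1+4^{|B|}w(B)^2\big)\leq\exp\Big(\sum_{B\neq\emptyset}4^{|B|}w(B)^2\Big)\,.
\end{equation}
Singletons contribute $4\|v_t\|^2$ to the exponent. For $k\geq2$, at most $n\binom r{k-1}$ sets of size $k$ have $\ell(B)\leq r$: choose the first point of the arc, and then the other points among the next $r$ sites. Hence
\[
\sum_{|B|=k}\P\big(N_k\geq\ell(B)\big)\leq n\,\E\binom{N_k}{k-1}=n\,\frac{(k\gamma t)^{k-1}}{(k-1)!}\leq n\,e^kt^{k-1}\,.
\]
The sets with $|B|\geq2$ therefore contribute at most $\frac nt\sum_{k\geq2}\eta^k$ to the exponent in~\eqref{eq:exp}, where $\eta=4e^{2\beta+1}te^{-2\theta t}$. Once $t$ is large enough that $\eta\leq\frac12$, this is at most $2n\eta^2/t=32e^{4\beta+2}\,nte^{-4\theta t}$.
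\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:all}, Upper bound}}]
Let $t=\max\{T_x,\frac1{4\theta}\log n\}+\frac1\theta\log\log n$, which is $O(\log n)$. By~\eqref{eq:K} and~\eqref{eq:v} we have $\|v_t\|\leq e^\beta/\log n$, and also $nte^{-4\theta t}\leq t/\log^4n$. Lemmas~\ref{l:parseval} and~\ref{l:sum} now give
\[
1+4d_x(t)^2\leq(1+\tanh^n\beta)\exp\big(O(\log^{-2}n)\big)\,,
\]
with an implicit constant that depends only on $\beta$. So $d_x(t)\to0$ uniformly in $x$.
\end{proof}

\section{Lower bounds}

One estimate handles the fluctuations of both test functions. Its proof is the standard semigroup interpolation of Bakry and \'Emery~\cite{BE}. For $g:\Omega\to\R$, let $\delta g$ be the vector with entries $\delta g(i)=\max_\sigma|g(\sigma^i)-g(\sigma)|$, where $\sigma^i$ is $\sigma$ with the spin at $i$ flipped. Set $D=\sqrt{2/(\theta(1-\epsilon))}$.

\begin{lemma}\label{l:test}
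If $d_x(t)\leq\epsilon$, then $|\E_x\,g(X_t)-\pi(g)|\leq D\|\delta g\|$ for every $g:\Omega\to\R$.
\end{lemma}
\begin{proof}
Let $g_s=e^{s\cL}g$. Under the monotone coupling, the chains started at $\sigma$ and $\sigma^i$ remain ordered, so they differ at site $j$ at time $s$ with probability $\frac12|K_s(\sigma-\sigma^i)(j)|=K_s(i,j)$. Thus $\delta g_s\leq K_s\,\delta g$ entrywise, and $\|\delta g_s\|\leq e^{-\theta s}\|\delta g\|$ by~\eqref{eq:K}. Since each spin flips at rate at most $1$, every function $h$ satisfies $\cL(h^2)-2h\cL h\leq\|\delta h\|^2$. Differentiating $s\mapsto e^{(t-s)\cL}(g_s^2)(x)$, we obtain
\[
\var_x g(X_t)=\int_0^te^{(t-s)\cL}\big[\cL(g_s^2)-2g_s\cL g_s\big](x)\,ds\leq\frac{\|\delta g\|^2}{2\theta}\,.
\]
This holds for all $t$, so the same bound holds for $\var_\pi g$.

Now let $\mu$ be the law of $X_t$. The measure $\min\{\mu,\pi\}$ has mass $1-d_x(t)\geq1-\epsilon$. The triangle inequality in $L^2(\min\{\mu,\pi\})$, applied to $g-\pi(g)$ and $g-\mu(g)$, yields
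\[
\sqrt{1-\epsilon}\;|\mu(g)-\pi(g)|\leq\sqrt{\var_\mu g}+\sqrt{\var_\pi g}\leq\sqrt{2/\theta}\;\|\delta g\|\,.\qedhere
\]
\end{proof}

\subsection{The autocorrelation test function}
The function $g(\sigma)=\sum_im_t(i)\sigma_i$ has $\pi(g)=0$, $\E_x\,g(X_t)=\|m_t\|^2$ and $\|\delta g\|=2\|m_t\|$. By Lemma~\ref{l:test},
\begin{equation}\label{eq:auto}
d_x(t)\leq\epsilon\qquad\text{implies}\qquad\|m_t\|\leq2D\,.
\end{equation}

\subsection{A modified Hamiltonian test function}
Let $R=\sum_i\xi_i\xi_{i+1}$. Then $\pi(R)=0$ by~\eqref{eq:pair}. Each spin appears in three summands, so $\|\delta R\|\leq6e^{2\beta}\sqrt n$.

\begin{lemma}\label{l:R}
There is $c(\beta)>0$ such that, for all $x\in\Omega$ and $t\geq1$,
\[
\E_xR(X_t)\leq\|v_t\|^2+1-c\,n\,t^{-3/2}e^{-2\theta t}\,.
\]
\end{lemma}
\begin{proof}
Let $\tau$ be the first meeting time of $Z_0$ and $Z_1$. By Lemma~\ref{l:dual} and translation invariance of the walks,
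\[
\E_xR(X_t)=e^{-2\theta t}\sum_i\E\big[v_0(i+Z_0(t))\,v_0(i+Z_1(t))\,(1-\one_{\{\tau\leq t\}})\big]\,.
\]
After time $\tau$ the two walks move independently from a common site, so the strong Markov property gives
\begin{equation}\label{eq:R}
\E_xR(X_t)=\sum_iv_t(i)v_t(i+1)-\E\big[e^{-2\theta\tau}\|v_{t-\tau}\|^2\,;\ \tau\leq t\big]\,.
\end{equation}
The sum is at most $\|v_t\|^2$. For $0\leq s\leq1$ we have $\|v_s\|^2\geq e^{-4-2\beta}n$ by~\eqref{eq:K} and~\eqref{eq:v}. The subtracted term in~\eqref{eq:R} is therefore at least $e^{-4-2\beta}\,n\,e^{-2\theta t}\,\P(t-1\leq\tau\leq t)$.

Lift $Z_1-Z_0$ to a simple random walk on $\Z$ with jump rate $2\gamma$, started at $1$. Then $\tau$ is its hitting time of $\{0,n\}$, which by gambler's ruin equals its hitting time of $0$ except with probability $1/n$. The latter time has density $s^{-1}e^{-2\gamma s}I_1(2\gamma s)$, where $I_1$ is the modified Bessel function~\cite[\S II.7]{Feller}. This density is positive, and is asymptotic to a positive constant times $s^{-3/2}$. Hence $\P(t-1\leq\tau\leq t)\geq c'(\beta)\,t^{-3/2}-1/n$ for some $c'(\beta)>0$, and the lemma follows.
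\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:all}, Lower bound}}]
Applying~\eqref{eq:auto} at time $\tmix^x(\epsilon)$, and then~\eqref{eq:K}, gives
\[
T_x\leq\tmix^x(\epsilon)+\tfrac1\theta\log(2D)\,,
\]
so $\tmix^x(\epsilon)\geq T_x-\frac1\theta\log\log n$ as soon as $\log n\geq2D$.

Next let $t=\frac1{4\theta}\log n-\frac1\theta\log\log n$, and suppose that $d_x(t)\leq\epsilon$. Then $\|v_t\|\leq2De^\beta$ by~\eqref{eq:v} and~\eqref{eq:auto}, while $\E_xR(X_t)\geq-6De^{2\beta}\sqrt n$ by Lemma~\ref{l:test}. Lemma~\ref{l:R} thus implies
\[
c\,n\,t^{-3/2}e^{-2\theta t}\leq6De^{2\beta}\sqrt n+4D^2e^{2\beta}+1\,.
\]
The left-hand side equals $c\,t^{-3/2}\sqrt n\log^2n$, which has order $\sqrt{n\log n}$. This is impossible for $n>N(\beta,\epsilon)$. For such $n$ we conclude that $d_x(t)>\epsilon$, and so $\tmix^x(\epsilon)\geq t$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
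Combine Theorem~\ref{thm:all} with Lemma~\ref{l:Tx}. In both cases the error is at most $\frac1\theta\log\log n+1\leq\frac2\theta\log\log n$ for large $n$.
\end{proof}

\end{document}
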